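\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\dl}{d_{\mathrm{lin}}}

\begin{document}

\title{The Optimal Degrees of Freedom of Linear Beamforming in the $K$-User MIMO Multiway Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the multiple-input multiple-output (MIMO) multiway relay channel in which each of $K$ users has $M$ antennas and sends a private message to every other user through an $N$-antenna relay. We determine, for all $K$, $M$ and $N$, the largest spatially normalized total degrees of freedom (DoF) achievable by linear beamforming without symbol extension. The answer was previously known at all antenna ratios only for $K\le4$. For $K\ge6$, the optimum is $\frac{K(K-1)}{K^2-K+1}(N+2M)$ on an explicit interval of ratios $\frac NM$ that runs from slightly above $2$ to slightly below $K-2$. On either side of this interval, it is an explicit piecewise linear function with infinitely many pieces. For $K=5$, exactly two further corner points appear. The converse covers arbitrary stream allocations and relay matrices, and shows that pairwise physical-layer network coding is optimal among all such schemes. As $K\to\infty$, the optimum tends to $\min(2N,N+2M)$.
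\end{abstract}

\begin{IEEEkeywords}
Multiway relay channel, MIMO Y channel, degrees of freedom, signal alignment, feasibility.
\end{IEEEkeywords}

\section{Introduction}

In physical-layer network coding (PNC) \cite{Zhang}, a relay forwards the sum of two signals travelling in opposite directions, so that one relay dimension carries two data streams. In a MIMO multiway relay channel (mRC) with pairwise data exchange, also called the $K$-user MIMO Y channel, every pair of users tries to do this at the same time. The design problem is to choose beamformers that let the relay separate the sums of different pairs.

The degrees of freedom (DoF) of this channel are known for three users \cite{Lee,Chaaban} and, in the spatially normalized sense, for four users \cite{CWang}. For general $K$, the authors in \cite{Tian} gave the outer bound $\min(KM,2N)$ and conditions under which it is tight. Wang and Yuan \cite{WY} built beamformers from a family of alignment patterns and obtained an achievable DoF for every $(K,M,N)$. They observed that their design is suboptimal, and left the case of arbitrary $K$ open. Liu and Tao \cite{LT} proposed aligning signals after a compression at the relay. Writing $J=\binom K2$, they also proved that the total DoF is at most
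\begin{equation}\label{eq:LT}
\frac{2J\max(N,\beta M)}{J+\binom\beta2},\qquad \beta=2,\dots,K-2.
\end{equation}
Their bounds meet for $\frac NM\le2+\frac2J$ and for $\frac NM\ge K-2$. In the range between, which is nonempty for every $K\ge5$, it has not been known how many streams beamforming can support.

In this work, we answer that question for all $K$, $M$ and $N$. Earlier designs obtain the beamformers from null spaces chosen one after another. We instead treat the alignment conditions as a single polynomial system, and identify every obstruction to its solvability. Our contributions are as follows.
\begin{itemize}
\item We prove two outer bounds for arbitrary linear schemes (Proposition~\ref{prop:outer}). The first is a counting bound. The second assigns an inequality to every semistable configuration of $K$ subspaces, and contains \eqref{eq:LT} as a special case.
\item We prove that these bounds, together with $KM$, are achievable for all $K$, $M$ and $N$ (Theorem~\ref{th:main}).
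\item We evaluate the optimum in closed form for every $K\ge5$ (Theorem~\ref{th:closed}).
\end{itemize}
The results concern linear schemes on a constant channel without symbol extension, and DoF are spatially normalized as in \cite{CWang,WGJ}. They give new lower bounds on the spatially normalized DoF capacity, but we do not determine that capacity over all codes.

Several of our tools come from earlier work. For interference channels, counting bounds were introduced in \cite{Yetis}, and the use of dimension counts and tangent spaces is due to \cite{RLL,BCT,GBS}. Infinite staircases occur for those channels in \cite{WGJ,BCT,GBS}. The counting bound for the four-user mRC appears in \cite{CWang}. From quiver theory we borrow semistability \cite{King}, the counting of subrepresentations of a generic representation \cite{Schofield,CB}, and reflections \cite{BGP}. The main new step is a dimension bound for subspaces with prescribed pairwise intersections (Lemma~\ref{lem:dim}). Such intersection conditions can be highly dependent, and the lemma controls this dependence with no loss in the final result.

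Section II describes the model, and Section III proves the outer bounds. Section IV proves that they are tight, and Section V derives the closed form. Section VI concludes.

\emph{Notation}: Bold letters denote matrices and vectors. All spaces are complex and finite-dimensional; $\cS^*$ is the dual of $\cS$ and $\cS^\perp$ is its annihilator. The letter $e=\{i,j\}$ ranges over the $J$ unordered pairs of users. ``Generic'' means outside a proper algebraic subset.

\section{System Model}

\subsection{Channel Model}
There are $K\ge3$ users with $M$ antennas each, one full-duplex relay with $N$ antennas, and no direct links. The relay and user $k$ respectively receive
\[
\m y_R=\sum_{k=1}^K\m H_k\m x_k+\m n_R,\qquad \m y_k=\m G_k\m x_R+\m n_k,
\]
where $\m n_R$ and $\m n_k$ are Gaussian noise. The matrices $\m H_k\in\C^{N\times M}$ and $\m G_k\in\C^{M\times N}$ are drawn from a joint density, remain constant, and are known at all nodes. We put $\m H=[\m H_1,\dots,\m H_K]$, and call the $M$ coordinates of $\C^{KM}$ that belong to user $k$ \emph{block $k$}.

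\subsection{Linear Signaling Scheme}
User $i$ has $d_{ij}\ge0$ streams $\m s_{ij}\in\C^{d_{ij}}$ for user $j$, and sends $\m x_i=\sum_{j\ne i}\m U_{ij}\m s_{ij}$. The relay sends $\m x_R=\m F\m y_R$. User $j$ cancels its own signal and applies a filter $\m V_{ij}\in\C^{d_{ij}\times M}$. The scheme is \emph{valid} if, for all $i\ne j$ and all $k\neq l$ with $k\ne j$,
\begin{equation}\label{eq:valid}
\m V_{ij}\m G_j\m F\m H_k\m U_{kl}=\begin{cases}\m I,&(k,l)=(i,j),\\ \m 0,&\text{otherwise}.\end{cases}
\end{equation}
We assume neither that $d_{ij}=d_{ji}$ nor that the relay forms pairwise sums.

\subsection{Degrees of Freedom}
A valid scheme achieves a total DoF of $s=\sum_{i\ne j}d_{ij}$. For given $(d_{ij})$, the channels that admit a valid scheme form a constructible set, so this event has probability zero or one. Let $s(M,N)$ be the largest total attained with probability one. The \emph{spatially normalized linear DoF} is
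\[
\dl=\sup_{q\ge1}\frac{s(qM,qN)}{q}.
\]

\section{DoF Outer Bounds}

\subsection{Preliminaries}

\subsubsection{Configurations}
A \emph{configuration} is a space $\Y$ with subspaces $\Y_1,\dots,\Y_K$. We write
\[
\I_e=\Y_i\cap\Y_j,\qquad \Lambda_e=(\Y_i+\Y_j)^\perp\subseteq\Y^*,
\]
and denote the dimensions of $\Y,\Y_k,\I_e,\Lambda_e$ by $\kappa,y_k,c_e,\lambda_e$. Thus $\lambda_e=\kappa-y_i-y_j+c_e$. For $\kappa>0$, the \emph{slope} and the \emph{overlap} are
\[
\beta=\frac1\kappa\sum_ky_k,\qquad\rho=\frac1\kappa\sum_ec_e.
\]
A subspace $\Y'\subseteq\Y$ is a configuration with subspaces $\Y'\cap\Y_k$, and $\Y/\Y'$ is one with the images of the $\Y_k$. The numbers $\kappa$ and $y_k$ are additive over $\Y'$ and $\Y/\Y'$, while
\begin{equation}\label{eq:subadd}
c_e(\Y)\le c_e(\Y')+c_e(\Y/\Y').
\end{equation}

A nonzero configuration is \emph{semistable} if no subspace has a larger slope, or equivalently, no quotient has a smaller slope. A subspace of largest slope is semistable, and so are a quotient of smallest slope and a direct sum of semistable configurations of equal slope. The \emph{dual} configuration $(\Y^*;\Y_k^\perp)$ is semistable if and only if $\Y$ is. Its slope and overlap are
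\begin{equation}\label{eq:dual}
\beta^\perp=K-\beta,\qquad\rho^\perp=\rho+J-(K-1)\beta.
\end{equation}

\subsubsection{Profiles}
A \emph{profile} consists of integers $0\le v_k\le M$ and $x_e\ge0$ such that $\ell=\sum_kv_k-N>0$. A \emph{solution} of the profile is a triple $(\m A,\m Z,\m H)$ with
\[
\m A\m Z=\m 0,\qquad\m H\m Z=\m 0.
\]
Here $\m Z\in\C^{KM\times\ell}$ has full column rank, and $\m A$ has full row rank. The rows of $\m A$ consist of $x_e$ \emph{pair rows} supported on blocks $i$ and $j$, for each $e$, and $M-v_k$ \emph{single rows} supported on block $k$, for each $k$. The profile is \emph{solvable} if a generic $\m H$ occurs in a solution.

Let $\cS_k\subseteq\C^\ell$ be the span of the rows of $\m Z$ in block $k$. A solution is \emph{regular} if, for every $\m B\in\C^{N\times\ell}$, there is a matrix $\dot{\m Z}$ with $\m H\dot{\m Z}=\m B$ such that the pair rows of $\m A\dot{\m Z}$ lie in the corresponding $\cS_i+\cS_j$ and the single rows lie in the corresponding $\cS_k$.

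\begin{lemma}\label{lem:reg}
(a) Every Zariski open set of solutions that contains a regular solution contains solutions for generic $\m H$.
(b) If $(v_k,x_e)$ is solvable for $(M,N)$, then $(qv_k,qx_e)$ is solvable for $(qM,qN)$.
\end{lemma}
\begin{proof}
The linearized equations are $\dot{\m A}\m Z+\m A\dot{\m Z}=\m 0$ and $\dot{\m H}\m Z+\m H\dot{\m Z}=\m 0$. They are independent by the rank assumptions, so the solutions form a smooth variety. Regularity says exactly that the projection to $\m H$ has a surjective differential. This gives (a), because the image is constructible and contains a Euclidean open set.

For (b), generic smoothness provides a regular solution. Its Kronecker product with $\m I_q$ is again regular, since the condition splits into $q^2$ copies of the original one. Now apply (a).
\end{proof}

\subsection{Main Result}
\begin{prop}\label{prop:outer}
For all $K\ge3$, $M$ and $N$, we have $s(M,N)\le2Jd^\star$, where
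\begin{equation}\label{eq:dstar}
d^\star=\min\left\{\frac M{K-1},\ \frac{N+2M}{2J+1},\ \inf_{\Y}\frac{\max(N,\beta M)}{J+\rho}\right\}
\end{equation}
and the infimum is over all semistable configurations.
\end{prop}

We call the second term the \emph{counting bound}. In the third, taking $\Y=\C$, with $\Y_k=\C$ for $\beta$ users and $\Y_k=0$ for the others, gives \eqref{eq:LT}.

\subsection{Proof of Proposition \ref{prop:outer}}
Consider valid schemes with total $s$ for generic channels, and let $v_k=\sum_jd_{kj}$. By \eqref{eq:valid}, the precoding vectors of user $k$ are independent. They span a space $\cV_k$ of dimension $v_k\le M$, so $s\le KM$. If $s\le N$, the other two bounds follow from $s+\frac s{2J}\le N+\frac{KM}{2J}$ and $\rho\le J$. Hence assume $\ell=s-N>0$.

\subsubsection{From a scheme to a profile}
Suppose $\m H\m x=\m 0$ with $\m x\in\bigoplus_k\cV_k$. By \eqref{eq:valid},
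\[
\m s_{ij}+\m V_{ij}\m G_j\m F\m H_j\m x_j=\m 0.
\]
Each stream therefore gives a functional on $\cV_i\oplus\cV_j$ that vanishes at all such $\m x$. Choose among these functionals a basis of their span, and let $x_e$ be the number chosen on the pair $e$. Put $x=\sum_ex_e$ and $\bar x_k=\sum_{e\ni k}x_e$. The restrictions of the functionals to $\cV_k$ include all $v_k$ stream coordinates. Thus
\begin{equation}\label{eq:half}
\bar x_k\ge v_k,\qquad x\ge s/2.
\end{equation}
Extend the basis to pair rows, and add single rows that cut out each $\cV_k$. Take for $\m Z$ any $\ell$ independent vectors of $\ker\m H\cap\bigoplus_k\cV_k$. This is a solution. There are finitely many possible profiles, so one that satisfies \eqref{eq:half} is solvable.

\subsubsection{The counting bound}
A solution determines the spaces $\cV_k$, an $x_e$-dimensional space of functionals on each $\cV_i\oplus\cV_j$, and an $\ell$-dimensional subspace of their common kernel, which has dimension $s-x$. Once these are fixed, $\m H$ obeys $N\ell$ independent linear equations. Solvability therefore requires
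\[
N\ell\le\sum_kv_k(M-v_k)+\sum_ex_e(v_i+v_j-x_e)+\ell(N-x).
\]
Since $(M-v_k)(\bar x_k-v_k)\ge0$, this gives
\[
\ell x\le\sum_kv_k(M-v_k+\bar x_k)-\sum_ex_e^2\le M\sum_k\bar x_k-\frac{x^2}J=2Mx-\frac{x^2}J.
\]
Dividing by $x$ and using \eqref{eq:half} yields $s-N\le2M-\frac s{2J}$, as required.

\subsubsection{The configuration bounds}
Let $\Y$ be semistable. Taking the direct sum of its $K!$ relabelings leaves $\beta$ and $\rho$ unchanged, so we may assume $y_k=y$, $c_e=c$ and $\lambda_e=\lambda$. Consider the map
\[
\Phi:\bigoplus_k\Y_k\otimes\C^M\to\Y\otimes\C^N
\]
that acts on the $k$th summand by $\eta\otimes\m x\mapsto\eta\otimes\m H_k\m x$.

By Lemma~\ref{lem:reg}(b), we may scale $M$, $N$ and the profile by a common factor. Assume then that $N'=\max(N,\beta M)$ is an integer. Apply Lemma~\ref{lem:hall} in Appendix A, with sources $\Y_k$ of weight $M$ and one sink $\Y$ of weight $N'$. Its hypothesis holds by semistability. After a further scaling, $\Phi$ would be injective for generic channels with $N'$ relay antennas. Deleting $N'-N$ antennas shows that, generically,
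\[
\dim\ker\Phi\le\kappa(N'-N).
\]

Now intersect the domain of $\Phi$ with $\Y\otimes\ker\m A$. Each single row imposes at most $y$ conditions, and each pair row at most $\dim(\Y_i+\Y_j)=2y-c$. The intersection thus has dimension at least $ys-(2y-c)x$. The space $\Y\otimes\operatorname{span}\m Z$ has codimension $\kappa(N-x)$ in $\Y\otimes\ker\m A$. Hence
\[
\dim\ker\Phi\ge ys+\lambda x-\kappa N\ge\tfrac12(\kappa+c)s-\kappa N,
\]
where we used \eqref{eq:half}. Since $c/\kappa=\rho/J$, the two estimates give $s\le2JN'/(J+\rho)$. \hfill$\blacksquare$

\section{Optimal Linear DoF for Arbitrary $K$}

\subsection{Preliminaries}
Fix a target of $d$ streams per message. For a configuration $\Y$, define
\[
\Delta_N(\Y)=d\Big(J\kappa+\sum_ec_e\Big)-N\kappa,\qquad
\Delta_M(\Y)=d\Big(J\kappa+\sum_ec_e\Big)-M\sum_ky_k.
\]
The target violates the bound of a semistable $\Y$ exactly when both numbers are positive. The next lemma produces such a violation from weaker information.

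\begin{lemma}\label{lem:viol}
Suppose $\Delta_N(\Y)>0$, and $\Delta_M(\Y')>0$ for every nonzero subspace $\Y'\subseteq\Y$. Then $d>d^\star$.
\end{lemma}
\begin{proof}
Replace $\Y$ by a subspace of least dimension with $\Delta_N>0$. By \eqref{eq:subadd}, every nonzero quotient then has $\Delta_N>0$. If $\beta(\Y)\ge N/M$, a subspace of largest slope is semistable and has $\Delta_N\ge\Delta_M>0$. Otherwise a quotient of smallest slope is semistable and has $\Delta_M\ge\Delta_N>0$.
\end{proof}

\subsection{Main Result}
\begin{theorem}\label{th:main}
For all $K\ge3$, $M$ and $N$, we have $\dl=K(K-1)d^\star$, with $d^\star$ given by \eqref{eq:dstar}. More precisely, for every rational $0<d\le d^\star$ there is a $q$ such that a generic channel with $(qM,qN)$ antennas supports $qd$ streams per message, with the relay forwarding only the sums $\m s_{ij}+\m s_{ji}$.
\end{theorem}

Thus unequal stream allocations, and relay combinations that involve more than two users, give no advantage.

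\subsection{Proof of Theorem \ref{th:main}}
The converse is Proposition~\ref{prop:outer}, since $d^\star$ is homogeneous in $(M,N)$. For achievability, scale so that $d$ is an integer, and put $\tau=M-(K-1)d$ and $\ell=2Jd-N$. From $d\le d^\star$ we have
\begin{equation}\label{eq:params}
\tau\ge0,\qquad \ell+d\le2M,\qquad\ell\le Jd.
\end{equation}
The last inequality comes from the configuration with all $\Y_k=0$.

\subsubsection{Reduction to the uplink}
It suffices to find, for generic $\m H$, matrices $\m U_{kl}\in\C^{M\times d}$ and $\m P_e\in\C^{d\times N}$ with
\begin{equation}\label{eq:up}
\m P_e\m H_k\m U_{kl}=\m I\ \text{ if }\{k,l\}=e,\qquad \m P_e\m H_k\m U_{kl}=\m 0\ \text{ otherwise}.
\end{equation}
Indeed, let $\tilde{\m U}_{kl}$ and $\tilde{\m P}_e$ solve the same problem for the channels $\m G_k^T$. Then $\m F=\sum_e\tilde{\m P}_e^T\m P_e$ and $\m V_{ij}=\tilde{\m U}_{ji}^T$ satisfy \eqref{eq:valid}. If $\ell\le0$, the relay can separate all streams, so assume $\ell>0$.

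\subsubsection{A sufficient condition}
Given matrices $\m W_e\in\C^{d\times\ell}$, let $\cS_k\subseteq\C^\ell$ be spanned by the rows of the $\m W_e$ with $e\ni k$. For subspaces $\cP_e\subseteq(\cS_i+\cS_j)^\perp$, define
\[
f(\cP)=d\sum_e\dim\cP_e-\tau\sum_k\dim\Big(\sum_e\cP_e\Big)\Big|_{\cS_k},
\]
where the bar denotes restriction of functionals. We first show that \eqref{eq:up} is solvable if
\begin{equation}\label{eq:claim}
f(\cP)\le0\quad\text{for all }\cP,\text{ when }(\m W_e)\text{ is generic}.
\end{equation}

Apply Lemma~\ref{lem:hall} to the restriction maps $(\cS_i+\cS_j)^\perp\to\cS_k^*$, with weights $d$ and $\tau$, and transpose the resulting injection. Scale all parameters by the factor $q$ of that lemma, replacing $\m W_e$ by $\m W_e\otimes\m I_q$. We obtain matrices $\m T_{ek}\in\C^{d\times\tau}$ with the following property.
\begin{quote}
$(*)$ As the matrices $\boldsymbol\Xi_k\in\C^{\tau\times\ell}$ range over those with rows in $\cS_k$, the matrices $\sum_k\m T_{ek}\boldsymbol\Xi_k$ take all values, jointly over $e$, with rows read modulo $\cS_i+\cS_j$.
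\end{quote}

We now construct a regular solution of the profile $v_k=(K-1)d$, $x_e=d$. Name the coordinates in block $k$ as $\m s_{kj}\in\C^d$ for $j\ne k$, and $\boldsymbol\xi_k\in\C^\tau$.
\begin{itemize}
\item The pair rows of $\m A$ compute $\m s_{ij}+\m s_{ji}$, and the single rows compute $\boldsymbol\xi_k$.
\item For $i<j$, the matrix $\m Z$ has $\m W_e$ in position $\m s_{ij}$ and $-\m W_e$ in position $\m s_{ji}$. It is zero elsewhere, and has rank $\ell$ because $\ell\le Jd$.
\item Let $z(\boldsymbol\xi)$ be the vector with the given $\boldsymbol\xi_k$, and with $\m s_{ij}=\sum_k\m T_{ek}\boldsymbol\xi_k$ and $\m s_{ji}=\m 0$ for $i<j$. These vectors and the columns of $\m Z$ span a space of dimension $K\tau+\ell=KM-N$. Choose $\m H$ with exactly this kernel.
\end{itemize}
Since $\m H$ has rank $N$, the equation $\m H\dot{\m Z}=\m B$ is always solvable, and we may add any $z(\boldsymbol\Xi)$ to $\dot{\m Z}$. A first addition cancels the single rows of $\m A\dot{\m Z}$. By $(*)$, a second addition moves the pair rows into $\cS_i+\cS_j$ while keeping the single rows in $\cS_k$. So the solution is regular.

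This solution also satisfies two open conditions:
\begin{itemize}
\item[(i)] the $M$ rows of $\m A$ that involve block $k$ restrict to a coordinate system on that block;
\item[(ii)] the vectors of $\ker\m H$ annihilated by all single rows are exactly those of $\operatorname{span}\m Z$.
\end{itemize}
By Lemma~\ref{lem:reg}(a), a generic $\m H$ has a solution satisfying (i) and (ii). Use (i) to define coordinates $\m s_{kj}$ and $\boldsymbol\xi_k$, and let each user transmit with $\boldsymbol\xi_k=\m 0$. By (ii), the sums $\m s_{ij}+\m s_{ji}$ vanish whenever $\m H\m x=\m 0$. They are therefore linear functions of $\m H\m x$, which is \eqref{eq:up}.

\subsubsection{A canonical counterexample to \eqref{eq:claim}}
Suppose \eqref{eq:claim} fails. The value $\max f$ is a constructible function of $(\m W_e)$, so it is positive for generic $(\m W_e)$. With sums and intersections taken componentwise,
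\[
f(\cP+\cP')+f(\cP\cap\cP')\ge f(\cP)+f(\cP').
\]
Hence $f$ has a unique smallest maximizer $\cP$. Let $\Y$ be the quotient of the configuration $(\C^\ell;\cS_k)$ with $\Y^*=\sum_e\cP_e$. Maximality forces $\cP_e=\Lambda_e$. The rows of $\m W_e$ map into $\I_e$, so
\begin{equation}\label{eq:span}
\Y^*=\sum_e\Lambda_e,\qquad\Y_k=\sum_{e\ni k}\I_e.
\end{equation}

For every configuration, $\Delta_M=d\sum_e\lambda_e-\tau\sum_ky_k$. Thus $\Delta_M(\Y)=\max f$. If $\Y'\ne0$, the spaces $\Lambda_e(\Y/\Y')$ form a tuple strictly smaller than $\cP$, and $f$ of this tuple is at least $\Delta_M(\Y/\Y')$. Therefore $\Delta_M(\Y/\Y')<\Delta_M(\Y)$, and \eqref{eq:subadd} gives
\begin{equation}\label{eq:subs}
\Delta_M(\Y')>0\quad\text{for all nonzero }\Y'\subseteq\Y.
\end{equation}

Define the \emph{type} of a configuration to be the list of dimensions of $\Y$, of the $\Y_k$, and of $\sum_{e\in E}\I_e$ and $\sum_{e\in E}\Lambda_e$ for all sets $E$ of pairs. The type of our $\Y$ is a constructible function of $(\m W_e)$, so it takes a single generic value. Relabeling the users in $(\m W_e)$ relabels $\Y$, because $\cP$ is unique. The generic type is therefore invariant under permutations. In particular, $y_k=y$ and $c_e=c$.

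\subsubsection{Counting parameters}
Let $D$ be the dimension of the set of configurations of this type in $\C^\kappa$. By \eqref{eq:span} and Lemma~\ref{lem:dim} in Appendix A,
\begin{equation}\label{eq:D}
D\le\frac{Ky}2\Big(\kappa-c+\frac\kappa J\Big)-c\kappa.
\end{equation}
Consider triples consisting of such a configuration, a surjection $\pi:\C^\ell\to\C^\kappa$, and matrices $\m W_e$ whose rows are mapped by $\pi$ into $\I_e$. They form a set of dimension $D+\kappa\ell+Jd(\ell-\kappa+c)$. A generic $(\m W_e)$ occurs in such a triple, and $GL_\kappa$ acts freely on the triples that contain it. So this dimension is at least $Jd\ell+\kappa^2$.

Since $\Delta_N(\Y)=\ell\kappa-Jd(\kappa-c)$, the last statement reads $-\Delta_N\le D-\kappa^2$. Substituting \eqref{eq:D}, and then $\ell+d\le2M$ from \eqref{eq:params}, gives
\[
-\Delta_N\le\frac{Ky}{2Jd}\big((\ell+d)\kappa-\Delta_N\big)-\kappa(\kappa+c)
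\le-\frac{Ky}{2Jd}\Delta_N-\frac{\kappa}{Jd}\Delta_M.
\]
Equivalently,
\[
\Big(Jd-\frac{Ky}2\Big)\Delta_N(\Y)\ge\kappa\,\Delta_M(\Y)>0.
\]
The first factor is nonnegative because $y\le(K-1)d$. Hence $\Delta_N(\Y)>0$. With \eqref{eq:subs}, Lemma~\ref{lem:viol} gives $d>d^\star$, a contradiction. This proves \eqref{eq:claim} and the theorem. \hfill$\blacksquare$

\section{Closed Form for $K\ge5$}

\subsection{Preliminaries}
For positive integers $\delta_1,\delta_2$ with $\delta_1\delta_2>4$, define
\begin{equation}\label{eq:seq}
t_0=0,\qquad t_1=\frac1{\delta_1},\qquad t_{n+2}=\Big(\delta_1-\frac1{\delta_2-t_n}\Big)^{-1}.
\end{equation}
This sequence increases to the smaller root $t_\infty$ of $\delta_1t^2-\delta_1\delta_2t+\delta_2=0$. Denote it by $p_n$ when $(\delta_1,\delta_2)=(1,J)$, and by $u_n$ when $(\delta_1,\delta_2)=\big(\binom{K-1}2,K-2\big)$. Thus
\[
p_1=1,\quad p_2=\frac J{J-1},\quad p_\infty^2-Jp_\infty+J=0,\quad (K-1)u_\infty(K-2-u_\infty)=2.
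\]
Put $\beta_0=2+\frac1{K-2}$, and note that $2p_2<\beta_0$.

\begin{lemma}\label{lem:low}
Let $\Y$ be semistable with $\beta<\beta_0$, and let $\mu$ be the largest overlap of a nonzero subspace of $\Y$. Then $\rho\le\mu\le\beta/2$, and either $\mu\ge p_\infty$ or $\mu=p_n$ for some $n$. If $\beta<2p_2$, the spaces $\I_e$ are independent.
\end{lemma}
\begin{proof}
Fix $k$. Suppose that $m$ nonzero vectors, taken from distinct spaces $\I_e$ with $e\ni k$, sum to zero. Their span has dimension at most $m-1$, lies in $\Y_k$, and meets $m$ other $\Y_j$. Its slope is at least $1+\frac m{m-1}\ge\beta_0$, which is impossible. So the $\I_e$ with $e\ni k$ are independent. Every subspace then has $2\sum_e c_e\le\sum_k y_k$, and hence $\mu\le\beta/2$.

A subspace $\Y'$ attaining $\mu$, with the $J$ inclusions $\I_e\cap\Y'\to\Y'$, is a semistable representation of slope $\mu$ in the sense of Lemma~\ref{lem:refl} in Appendix A. That lemma gives the alternatives for $\mu$. If $\beta<2p_2$, then $\mu\le1$, and taking $\Y'=\sum_e\I_e$ shows that this sum is direct.
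\end{proof}

\subsection{Main Result}
\begin{theorem}\label{th:closed}
Let $K\ge5$. Let $\mathcal L$ consist of the pairs
\[
(2p_n,\ p_n)\quad\text{and}\quad\Big(K-2-u_n,\ \tbinom{K-2}2-(K-1)u_n\Big),\qquad n\ge0,
\]
together with $(\frac73,\frac43)$ and $(\frac{25}9,\frac{20}9)$ when $K=5$. Then
\[
\dl=K(K-1)\min\left\{\frac M{K-1},\ \frac{N+2M}{K^2-K+1},\ \inf_{(\beta,\rho)\in\mathcal L}\frac{\max(N,\beta M)}{J+\rho}\right\}.
\]
\end{theorem}

\begin{corollary}\label{cor:mid}
If $K\ge6$ and
\[
J-\sqrt{J^2-4J}\ \le\ \frac NM\ \le\ \frac12\Big(K-2+\sqrt{(K-2)^2-\tfrac8{K-1}}\Big),
\]
then $\dl=\frac{K(K-1)}{K^2-K+1}(N+2M)$. For any fixed $M$ and $N$, $\dl\to\min(2N,N+2M)$ as $K\to\infty$.
\end{corollary}

For $K=6$, this interval is approximately $[2.155,3.897]$, and the range left open in \cite{LT} is $(2.133,4)$. Table~\ref{tab} compares the optimum with earlier designs. As $K\to\infty$ with $N>2M$, the gain of optimal beamforming over the $N$ streams that the relay could decode separately tends to exactly $2M$.

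\begin{table}[t]
\centering
\caption{Total DoF of Earlier Designs and of Optimal Beamforming}\label{tab}
\begin{tabular}{ccccc}
\toprule
$(K,M,N)$&Design of \cite{WY}&Design of \cite{LT}&$\dl$&Outer bound \eqref{eq:LT}\\
\midrule
$(5,3,7)$&10.91&12.00&$210/17\approx12.35$&12.73\\
$(5,2,5)$&7.50&8.00&$60/7\approx8.57$&9.09\\
$(6,1,3)$&4.39&4.44&$150/31\approx4.84$&5.00\\
$(10,1,5)$&6.24&6.16&$90/13\approx6.92$&8.18\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Proof of Theorem \ref{th:closed}}
We compare the terms $\max(N,\beta M)/(J+\rho)$ for different pairs $(\beta,\rho)$. Say that $(\beta,\rho)$ is \emph{covered} by $(\beta',\rho')$ if
\[
\rho\le\rho'\quad\text{and}\quad\frac\beta{J+\rho}\ge\frac{\beta'}{J+\rho'}.
\]
The term of the first pair is then at least that of the second. Say that $(\beta,\rho)$ is \emph{inactive} if
\begin{equation}\label{eq:inact}
\rho\le\frac{(J+1)\beta-2J}{\beta+2}.
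\end{equation}
Its term is then at least the counting bound, because $N+2M\le(1+\frac2\beta)\max(N,\beta M)$. Writing $\beta=K-2-z>0$, we get from \eqref{eq:dual}
\begin{equation}\label{eq:zform}
\rho=\tbinom{K-2}2+\rho^\perp-1-(K-1)z,\qquad\frac{J+\rho}\beta=K-1+\frac{\rho^\perp}\beta,
\end{equation}
and \eqref{eq:inact} becomes
\begin{equation}\label{eq:inact2}
\rho^\perp\Big(1+\frac2\beta\Big)\le1+(K-1)z.
\end{equation}

By Theorem~\ref{th:main}, two things remain. We first show that each pair in $\mathcal L$ is covered by the pair of a semistable configuration. We then show, range by range, that no semistable configuration gives a further constraint.

\subsubsection{The listed pairs give valid bounds}
Take a semistable representation of slope $p_n$ with $J$ sources and one sink (Lemma~\ref{lem:refl}). View the sources as subspaces of the sink, and let $\Y_k$ be the sum of those indexed by $e\ni k$. A quotient of smallest slope is semistable and has $\beta\le2p_n$. It has $\rho\ge p_n$, because the images of the sources form a quotient representation. So it covers $(2p_n,p_n)$.

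For $n=2$, Lemma~\ref{lem:low} forces equality. When $K=5$, the resulting pair is $(\frac{20}9,\frac{10}9)$, and the dual configuration gives $(\frac{25}9,\frac{20}9)$. The pair $(\frac73,\frac43)$ comes from $\Y=\Y_1=\C^3$ with four generic lines, whose proper subspaces have slope at most $2$.

Next take a semistable representation of slope $u_n$ with sources $\cP_k$, sinks $\cQ_e$, and an arrow whenever $k\notin e$. Embed $\cP_k$ in $\bigoplus_{e\not\ni k}\cQ_e$. In $\bigoplus_e\cQ_e$, the subspaces $\cP_k\oplus\bigoplus_{e\ni k}\cQ_e$ form a configuration of slope $2+u_n$. This slope is less than $2p_2$, since at $u=\frac2{J-1}$ we have
\[
(K-1)u(K-2-u)=\frac{4(K-1)}{K+1}\Big(1-\frac u{K-2}\Big)\ge\frac83\cdot\frac{25}{27}>2.
\]
In a quotient of smallest slope, the $\I_e$ are independent by Lemma~\ref{lem:low}. They contain the images of the $\cQ_e$, which span the quotient. So these images equal the $\I_e$, their sum is direct, and $\rho=1$. The images of the $\cP_k$ and $\cQ_e$ then form a quotient representation, which shows that $\beta\ge2+u_n$. Thus $\beta=2+u_n$, and by \eqref{eq:zform} the dual configuration gives the listed pair.

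In the remaining steps, $\Y$ is an arbitrary semistable configuration.

\subsubsection{Case of $\beta<\beta_0$}
Apply Lemma~\ref{lem:low}. If $\mu=p_n$, the pair is covered by $(2p_n,p_n)$. Otherwise $p=\beta/2$ lies in $[p_\infty,2)$, so $p^2-Jp+J\le0$. This is \eqref{eq:inact} for $(2p,p)$. Since $\rho\le p$, the pair is inactive.

\subsubsection{Case of $\beta>K-2p_2$}
By Lemma~\ref{lem:low} for the dual, the $\Lambda_e$ are independent, so $\rho^\perp\le1$. If $\rho^\perp=0$, the term is at least $\frac M{K-1}$ by \eqref{eq:zform}. Otherwise put $\mathcal R=\bigoplus_e\Lambda_e$ and $\cP_k=\Y_k^\perp\cap\bigoplus_{e\not\ni k}\Lambda_e$, so that
\[
\mathcal R\cap\Y_k^\perp=\cP_k\oplus\bigoplus_{e\ni k}\Lambda_e.
\]
The projections $\cP_k\to\Lambda_e$ for $k\notin e$ form a representation. Let $u$ be the largest slope of a subrepresentation. Its sinks span a subspace of $\Y^*$ of slope at least $2+u$, so $u\le z$. Also,
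\[
\beta\kappa=\sum_k\operatorname{codim}\Y_k^\perp\ge\sum_k\dim\frac{\mathcal R}{\mathcal R\cap\Y_k^\perp}\ge(K-2-u)\rho^\perp\kappa.
\]
By \eqref{eq:zform}, the pair is covered by $\big(K-2-u,\binom{K-2}2-(K-1)u\big)$. If $u<u_\infty$, the latter pair belongs to $\mathcal L$ by Lemma~\ref{lem:refl}. Otherwise $u_\infty\le u<1$, so $(K-1)u(K-2-u)\ge2$, and it is inactive by \eqref{eq:inact2}.

\subsubsection{Case of $K-\beta_0<\beta\le K-2p_2$}
Here $\frac2{J-1}\le z<\frac1{K-2}$, and Lemma~\ref{lem:low} gives $\rho^\perp\le1+\frac z2$. Condition \eqref{eq:inact2} therefore holds if
\[
z\big(2K^2-7K+4-(2K-3)z\big)\ge4.
\]
For $K\ge6$, the bracket is at least $2K^2-7K+1\ge2(J-1)$, so the pair is inactive. For $K=5$, the bracket exceeds $16$, so the pair is inactive when $z\ge\frac14$.

\subsubsection{Case of $\beta_0\le\beta\le K-\beta_0$ with $K\ge6$}
Semistability, applied to the subspace $\Y_k$, gives $\sum_{e\ni k}c_e\le(\beta-1)y_k$. Summing over $k$ yields $\rho\le\beta(\beta-1)/2$. It suffices to show that the pair with equality is inactive, that is,
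\[
\beta^3+\beta^2-4\beta-2J(\beta-2)\le0.
\]
The left side is convex, so we check the two endpoints. Let $\epsilon=\frac1{K-2}\le\frac14$. At $\beta=2+\epsilon$, it equals $10\epsilon+7\epsilon^2+\epsilon^3-(K-3)<0$. At $\beta=K-2-\epsilon$, we have $\rho^\perp=(2+\epsilon)(1+\epsilon)/2$, and \eqref{eq:inact2} reads $(1+\epsilon)(1+\frac2\beta)\le2$. This holds because $\beta\ge\frac{15}4$.

Only $K=5$ with $\beta\in[\frac73,\frac83]\cup(\frac{11}4,\frac{25}9]$ remains. It is treated in Appendix B, which completes the proof. \hfill$\blacksquare$

\begin{proof}[Proof of Corollary \ref{cor:mid}]
The stated interval is $[2p_\infty,K-2-u_\infty]$. The two limit pairs, obtained with $n=\infty$, satisfy \eqref{eq:inact} with equality. On this interval their terms are
\[
\frac N{J+p_\infty}\qquad\text{and}\qquad\frac M{K-1+(K-2-u_\infty)^{-1}},
\]
so both are at least the counting bound. For any $(M,N)$, the first expression is a lower bound for every term of the first family. The second is a lower bound for every term of the second family and for $\frac M{K-1}$. This proves the formula, and the limit for $N>2M$. For $N\le2M$, the same lower bounds and $\dl\le2N$ give $\dl\to2N$.
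\end{proof}

\section{Conclusion}
We have determined the spatially normalized DoF of linear beamforming in the MIMO mRC with pairwise data exchange, for any numbers of users and antennas. Pairwise PNC is optimal. For $K\ge6$, its performance is given by one counting bound and two staircases, and for $K=5$ there are two more corner points. This work does not settle the exact number of streams at a fixed, unscaled antenna setup, or the DoF capacity when symbol extensions and nonlinear codes are allowed.

\appendices
\section{Auxiliary Lemmas}

A \emph{representation} of a bipartite graph assigns a space $\cP_a$ to each source $a$, a space $\cQ_b$ to each sink $b$, and a linear map $\varphi_{ba}:\cP_a\to\cQ_b$ to each edge.

The first lemma is a form of the theorem on non-commutative rank \cite{FR,IQS}; see also \cite{CB,DM}. That theorem implies the following. Let $\mathcal B$ be a linear space of complex matrices, not necessarily square. If $\dim\mathcal B(\mathcal U)\ge\dim\mathcal U$ for every subspace $\mathcal U$ of the domain, then $\mathcal B\otimes\C^{q\times q}$ contains an injective matrix for some $q$.

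\begin{lemma}\label{lem:hall}
Give the sources of a representation an integer weight $m\geq1$ and the sinks an integer weight $n\geq0$. Suppose that, for all subspaces $\cP'_a\subseteq\cP_a$,
\[
m\sum_a\dim\cP'_a\le n\sum_b\dim\sum_a\varphi_{ba}(\cP'_a).
\]
Then, for some $q$ and generic $\m T_{ba}\in\C^{qn\times qm}$, the block map $(\varphi_{ba}\otimes\m T_{ba})$ is injective.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the space of these block maps for $q=1$. Given $\mathcal U$, take the smallest $\cP'_a$ with $\mathcal U\subseteq\bigoplus_a\cP'_a\otimes\C^m$. Then $\mathcal B(\mathcal U)=\bigoplus_b\big(\sum_a\varphi_{ba}(\cP'_a)\big)\otimes\C^n$, and the cited theorem applies. Injectivity is an open condition.
\end{proof}

The \emph{slope} of a nonzero representation is $\sum_a\dim\cP_a/\sum_b\dim\cQ_b\in[0,\infty]$. The representation is \emph{semistable} if no subrepresentation has a larger slope.

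\begin{lemma}\label{lem:refl}
Suppose each source has $\delta_1$ neighbors, each sink has $\delta_2$ neighbors, and $\delta_1\delta_2>4$. A semistable representation of slope $t<t_\infty$ exists if and only if $t$ is a term of \eqref{eq:seq}.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of slopes of semistable representations. It contains $0$ and $\infty$. In a semistable representation of finite slope $t$, each $\cP_a$ embeds in the direct sum of its neighbors. Form a new representation whose sinks are the $\cQ_b^*$, and whose source at $a$ is the annihilator of $\cP_a$ in $\bigoplus_{b\sim a}\cQ_b^*$. Its slope is $\delta_2-t$.

To see that it is semistable, take subspaces $\cQ'_b\subseteq\cQ_b^*$ of total dimension $Q'$. The largest sources mapping into them have total dimension $\delta_2Q'-P'$, where $P'$ is the total dimension of the images of the $\cP_a$ in $\bigoplus_{b\sim a}(\cQ'_b)^*$. These images form a quotient of the original representation, so $P'\ge tQ'$, as needed.

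Thus every finite $t\in\Sigma$ has $t\le\delta_2$ and $\delta_2-t\in\Sigma$. Transposing all maps exchanges sources and sinks and inverts slopes. Hence every nonzero $t\in\Sigma$ has $t\ge1/\delta_1$ and $(\delta_1-1/t)^{-1}\in\Sigma$. These two involutions generate all the $t_n$ from $0$ and $\infty$.

The interval $(0,t_1)$ misses $\Sigma$. So does $(t_1,t_2)$, since the second involution sends it to $(\delta_2,\infty)$. The composition of the involutions maps $(t_n,t_{n+1})$ bijectively onto $(t_{n+2},t_{n+3})$, so by induction all these intervals miss $\Sigma$.
\end{proof}

For a configuration $\Y$, let $\mathcal C(\Y)$ be the space of families $\psi_{ij}\in\I_{\{i,j\}}\otimes\Lambda_{\{i,j\}}$ such that $\psi_{ji}=-\psi_{ij}$ and $\sum_j\psi_{kj}=0$ in $\Y\otimes\Y^*$ for every $k$.

\begin{lemma}\label{lem:dim}
(a) The configurations in the space $\Y$ with the same numbers $y_k$ and $c_e$ form a variety whose local dimension at $\Y$ is at most
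\[
D(\Y)=\sum_ky_k(\kappa-y_k)-\sum_ec_e\lambda_e+\dim\mathcal C(\Y).
\]
(b) If the type of $\Y$ is invariant under permutations and \eqref{eq:span} holds, then $D(\Y)\le\frac{Ky}2(\kappa-c+\frac\kappa J)-c\kappa$.
\end{lemma}
\begin{proof}
(a) A tangent vector is a family of maps $\theta_k:\Y_k\to\Y/\Y_k$. Since the rank of $\Y_i\oplus\Y_j\to\Y$ is constant on the variety, $\theta_i$ and $\theta_j$ agree on $\I_e$ modulo $\Y_i+\Y_j$. These are $\sum_ec_e\lambda_e$ linear conditions. A linear relation among them is a family with $\sum_{i<j}\langle\psi_{ij},\theta_i-\theta_j\rangle=0$ for all $\theta$, which is exactly an element of $\mathcal C(\Y)$.

(b) For $1\le m\le K-1$, take $m$ distinct pairs that contain a common user. Let $a_m$ be the dimension of the intersection of one of the corresponding $\I_e$ with the sum of the other $m-1$. Define $b_m$ in the same way from the $\Lambda_e$. By symmetry, these numbers depend only on $m$. They are nonnegative and nondecreasing, and \eqref{eq:span} gives
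\begin{equation}\label{eq:a}
\sum_ma_m=(K-1)c-y.
\end{equation}

Order the pairs $(k,j)$ with $k<j$ lexicographically, and add up the $\Lambda_e$ in this order. When $(k,j)$ is reached, $j-2$ other pairs containing $k$ have been used, so the dimension grows by at most $\lambda-b_{j-1}$. There are $j-1$ pairs with second entry $j$. By \eqref{eq:span},
\begin{equation}\label{eq:b}
\sum_mm\,b_m\le J\lambda-\kappa.
\end{equation}

Now suppose $\psi\in\mathcal C(\Y)$ vanishes on all pairs before $(k,j)$. Then $\psi_{kj}=-\sum_{l>j}\psi_{kl}$, and therefore
\[
\psi_{kj}\in\Big(\I_{\{k,j\}}\cap\sum_{l>j}\I_{\{k,l\}}\Big)\otimes\Big(\Lambda_{\{k,j\}}\cap\sum_{l>j}\Lambda_{\{k,l\}}\Big).
\]
This space has dimension $a_mb_m$ with $m=K-j+1$. Summing over the pairs gives $\dim\mathcal C(\Y)\le\sum_m(K-m)a_mb_m$. We claim that
\begin{equation}\label{eq:ab}
(K-1)\sum_m(K-m)a_mb_m\le\Big(\sum_ma_m\Big)\Big(\sum_mm\,b_m\Big).
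\end{equation}
Both sides are bilinear. It thus suffices to treat sequences equal to $1$ on their last $n_a$ and $n_b$ entries, respectively, and $0$ elsewhere. Let $n=\min(n_a,n_b)\in[1,K-1]$. The left side is $(K-1)n(n+1)/2$, and the right side is at least $n^2(2K-1-n)/2$. The comparison reduces to $n(K-n)\ge K-1$, which is true.

By \eqref{eq:a}--\eqref{eq:ab}, $\dim\mathcal C(\Y)\le(c-\frac y{K-1})(J\lambda-\kappa)$. Hence
\[
D(\Y)\le Ky\Big(\kappa-y-\frac\lambda2\Big)+\frac{y\kappa}{K-1}-c\kappa.
\]
Substituting $\lambda=\kappa-2y+c$ gives (b).
\end{proof}

\section{The Remaining Slopes for $K=5$}

Let $K=5$, and let $\Y$ be semistable with $\beta\in[\frac73,\frac83]\cup(\frac{11}4,\frac{25}9]$. We show that its pair is inactive or is covered by one of the two additional pairs in $\mathcal L$.

If a proper nonzero subspace has slope $\beta$, then it and the quotient are semistable of slope $\beta$. By \eqref{eq:subadd}, one of them has overlap at least $\rho$. We may therefore assume that $\Y$ is \emph{stable}, meaning that every proper nonzero subspace has slope less than $\beta$. The dual is then stable as well.

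\subsubsection{$\mathcal C(\Y)=0$}
Dualizing exchanges $\I_e$ and $\Lambda_e$ and preserves $\dim\mathcal C$, so for this step we may assume $\frac52\le\beta<3$. Let $\psi\in\mathcal C(\Y)$ be nonzero. Regard $\psi_{ij}$ as a map $\Y\to\I_e$ that vanishes on $\Y_i+\Y_j$, and let $\Psi=(\psi_{ij})$ be the combined map.

An element of $\Psi(\Y_i)\cap\Psi(\Y_j)$ is an antisymmetric family with zero row sums, supported on the other three users $a,b,c$. Its entries at $(a,b)$, $(b,c)$ and $(c,a)$ are equal, so they lie in $\Y_a\cap\Y_b\cap\Y_c$. This intersection is zero because $\beta<3$. The quotient $\Psi(\Y)$ therefore has zero overlap, and hence slope at most $\frac52$. By stability, $\Psi$ is injective. Then all $\I_e$ vanish, which contradicts $\psi\ne0$.

\subsubsection{A quadratic inequality}
The endomorphisms of a stable configuration are scalars, so its $GL_\kappa$-orbit has dimension $\kappa^2-1$. Lemma~\ref{lem:dim}(a) gives
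\[
\kappa^2-\sum_ky_k(\kappa-y_k)+\sum_ec_e\lambda_e\le1.
\]
Put $w=\beta-\frac52$ and $\sigma=\rho-2w$, so that $\sigma\kappa$ is an integer. Let $\hat y$ and $\hat c$ be the deviations of $(y_k)$ and $(c_e)$ from their means. The left side above equals
\[
\kappa^2\chi+\|\hat y\|^2+\|\hat c\|^2-\sum_e\hat c_e(\hat y_i+\hat y_j),\qquad\chi=\frac{\sigma^2}{10}-\frac{w^2}5-\frac14.
\]
Since $\sum_e(\hat y_i+\hat y_j)^2=3\|\hat y\|^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:quad}
\kappa^2\chi+\tfrac14\|\hat c\|^2\le1.
\end{equation}
Suppose that the pair is not inactive. By \eqref{eq:inact},
\[
\sigma>\sigma_0(w)=\frac{15+4w-4w^2}{9+2w}.
\]
The function $\sigma_0$ is concave. At $w=-\frac16,0,\frac16,\frac5{18}$ it equals $\frac{64}{39},\frac53,\frac53,\frac{640}{387}$, respectively.

\subsubsection{Case of $\beta\in(\frac{11}4,\frac{25}9]$}
Here $\sigma>\frac{640}{387}$ and $0<w\le\frac5{18}$, so $\chi>\frac1{144}$ and $\kappa\le11$. Every fraction strictly between $\frac{11}4$ and $\frac{25}9$ has denominator at least $13$. Hence $\beta=\frac{25}9$ and $\kappa=9$. Now \eqref{eq:quad} gives $\sigma\le\frac53$, that is, $\rho\le\frac{20}9$.

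\subsubsection{Case of $\beta\in[\frac73,\frac83]$}
Here $\sigma>\frac{64}{39}$ and $|w|\le\frac16$, so $\chi>\frac1{81}$ and $2\le\kappa\le8$. By \eqref{eq:quad}, $(\sigma\kappa)^2\le10+\frac{23}9\kappa^2$. For $\kappa=2,\dots,8$, this bounds $\sigma\kappa$ by $4,5,7,8,10,11,13$. The only possibilities with $\sigma>\frac{64}{39}$ are
\[
(\kappa,\sigma\kappa)=(2,4),\ (4,7),\ (3,5),\ (6,10).
\]
In the first two, $\beta=\frac52$ and $\sum_ec_e=\sigma\kappa$. Since the $c_e$ are integers, $\|\hat c\|^2\ge\sigma\kappa-(\sigma\kappa)^2/10$. The left side of \eqref{eq:quad} is then at least $1.2$ and $1.425$, respectively, which is impossible. In the last two, $\sigma=\frac53>\sigma_0(w)$ forces $w<0$. As $\kappa$ divides $6$, we get $(\beta,\rho)=(\frac73,\frac43)$. \hfill$\blacksquare$

\end{document}
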